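\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathsf D}
\newcommand{\rom}{\textsf{\upshape ROM}}
\newcommand{\rrom}{\textsf{\upshape r-ROM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
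\DeclareMathOperator{\odd}{odd}

\title{Universality of first-order methods\\ without puncturing or randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorini, Jones, Kunisky, and Pesenti computed the traffic distribution of a delocalized symmetric orthogonal matrix after \emph{puncturing}, that is, after projecting out the all-ones vector. On a punctured matrix, a general first-order method (GFOM) started at the all-ones vector produces only zeros, so their effective dynamics require a random start. We prove universality with no randomness in either the matrix or the start.
\begin{enumerate}
\item We give closed-form diagonal sign matrices $D$ for which the unpunctured matrix $DHD$ has the traffic distribution of the random orthogonal model itself, and hence the strong cactus property. Here $H$ is the Walsh--Hadamard matrix, or a sine or cosine transform of prime modulus. Every polynomial or Lipschitz GFOM started at the all-ones vector then has the dynamics of the random model.
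\item We construct an explicit matrix with the traffic distribution of any orthogonally invariant ensemble with compactly supported spectrum. For the Paley matrix, the quadratic character of \emph{any} product of $M$ distinct linear factors is a valid signing if $M\to\infty$ and $M=n^{o(1)}$. Both ends of this range are sharp.
\item For the punctured Walsh--Hadamard matrix, we replace the Gaussian start by an explicit vector.
\end{enumerate}
The proof converts a variance bound for random polynomials into a bound for individual polynomials, using Deligne's theory of weights.
\end{abstract}

\section{Introduction}

A \emph{general first-order method} (GFOM) on a symmetric matrix $A\in\R^{n\times n}$ is an iteration
\[
x_{t+1}=Af_t(x_t,\dots,x_0),
\]
with each $f_t:\R^{t+1}\to\R$ applied entrywise. For many random matrices, the empirical law of $(x_0[i],\dots,x_t[i])$, $i\in[n]$, has an explicit limit as $n\to\infty$. The state evolution of approximate message passing (AMP) is the best-known example.

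The idea that Fourier-type matrices imitate random ones goes back to Marinari, Parisi, and Ritort \cite{MPR}. The existing theorems about GFOM on such matrices use at least $n$ independent random variables, placed in the matrix or in $x_0$. We ask whether the same dynamics arise when both are given by formulas.

\subsection{Traffic distributions and puncturing}

A \emph{diagram} is a finite connected multigraph $\alpha=(V,E)$. Its graph polynomial is
\[
w_\alpha(A)=\sum_{x:V\to[n]}\ \prod_{\{u,v\}\in E}A[x_u,x_v].
\]
The \emph{traffic distribution} \cite{Male} of a sequence of matrices is the map $\alpha\mapsto\lim\frac1n\E\, w_\alpha(A)$.

Let $\mu$ be a compactly supported probability measure. We write $\cD_\mu$ for the traffic distribution of $O\Delta O^\top$, where $O$ is Haar orthogonal and $\Delta$ is an independent bounded diagonal matrix with limiting spectral law $\mu$. The \emph{random orthogonal model} (\rom) has independent uniform signs in $\Delta$. Each $\cD_\mu$ has the \emph{strong cactus property}: the injective labelings contribute $o(n)$ to $\E\,w_\alpha$ unless each edge of $\alpha$ lies on exactly one cycle \cite[\S4.2]{GJKP}.

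Put $\Pi=I-\frac1n\one\one^\top$, and let the \rrom{} be the law of $\Pi H\Pi$ for $H$ drawn from the \rom. Our starting point is the main theorem of Gorini, Jones, Kunisky, and Pesenti.

\begin{theorem}[\cite{GJKP}]\label{thm:source}
If $H$ is symmetric and orthogonal with entries at most $n^{-1/2+o(1)}$ in absolute value, then $\Pi H\Pi$ has the traffic distribution of the \rrom.
\end{theorem}

The projection cannot simply be omitted, since the Walsh--Hadamard matrix has no traffic distribution. But it has two costs. First, $\Pi H\Pi\one=0$, so the state evolution for punctured matrices in \cite[\S6.3.2]{GJKP} starts from a Gaussian vector. Second, the \rrom{} lacks the strong cactus property, which the general AMP theorem of that paper assumes.

\subsection{Our contributions: Explicit signs in place of puncturing}

We replace $\Pi$ by a diagonal matrix $D=\diag(d)$ of signs. This preserves the spectrum and the absolute values of the entries. It also leaves the Ising model with couplings $H$ unchanged, up to renaming spins. For odd $f_t$, running a GFOM on $DHD$ from $\one$ is the same, up to signs, as running it on $H$ itself from $d$.

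Let $k=\F_q$ have characteristic $p$. Fix a generator $g$ of $k^\times$, and let $\log_g$ take values in $\{0,\dots,q-2\}$.

\begin{definition}[Independence]
Elements $a_j\in k$ are \emph{$L$-independent} if $\sum_jn_ja_j=0$, with integers satisfying $\sum_j|n_j|\le L$, forces $n_j\equiv0\pmod p$ for all $j$.
\end{definition}

If $q$ is even, $g,g^2,\dots,g^{\log_2q}$ are $L$-independent for every $L$. If $q=p$, the elements $(L+1)^j$ with $(L+1)^{j+1}<p$ are $L$-independent. For $M\ge2$ and distinct $a_j$, put
\[
P(x)=\prod_{j=1}^M(x-a_j),\qquad R_0(x)=\prod_{j=1}^M(x^2-a_j^2),\qquad R_1(x)=\prod_{j=M+1}^{2M}(x^2-a_j^2).
\]

\begin{definition}[Sign functions]
For odd $q$, let $\chi$ be the quadratic character, and set $s(0)=1$ and $s=\chi$ on $k^\times$. Let $\theta$ be the odd function on $k$ with $\theta(x)=1$ when $\log_gx<(q-1)/2$.

For even $q$, fix $t_0\in k\setminus P(k)$, which exists because $P$ is not injective. Set $s(0)=1$, $s(t_0)=0$, and $s(t)=(-1)^{\log_g(t/t_0)}$ otherwise.
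\end{definition}

In both cases $s(P(x))\in\{\pm1\}$ for all $x\in k$, and $s$ sums to zero over $k^\times$.

\subsubsection{Statics: The unpunctured ensembles}

Consider the following symmetric orthogonal matrices and signings. In the last three rows, $q=p$ is an odd prime and $i,j\in[n]$.
\begin{center}\small
\begin{tabular}{llll}
\toprule
matrix & $n$ & entry of $H$ & entry of $d$\\
\midrule
Walsh--Hadamard & $q$ even & $q^{-1/2}(-1)^{\Tr(xy)}$, $x,y\in k$ & $s(P(x))$\\[3pt]
cosine transform & $p$ & $\sqrt{2/p}\,\cos\frac{\pi(2i-1)(2j-1)}{4p}$ & $(-1)^{\lfloor i/2\rfloor}s\big(P((-1)^{i-1}(2i-1))\big)$\\[3pt]
sine transform & $p-1$ & $\sqrt{2/p}\,\sin\frac{\pi ij}{p}$ & $\theta(i)\,s(R_{i\bmod2}(i))$\\[3pt]
sine model & $(p-1)/2$ & $(2/\sqrt p)\sin\frac{2\pi ij}{p}$ & $\theta(i)\,s(R_0(i))$\\
\bottomrule
\end{tabular}
\end{center}
The first row is the usual Walsh--Hadamard matrix when $k$ is written in a self-dual basis over $\F_2$, which always exists \cite{SL}. The first three rows are the examples of \cite{GJKP}, and the last is the matrix of \cite{MPR}.

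\begin{theorem}[Main theorem]\label{thm:main}
Let $(H,d)$ be any row of the table, and let the $a_j$ that occur be $L$-independent. Suppose that $q,M,L\to\infty$ and $M=q^{o(1)}$. Then for every diagram $\alpha$,
\[
\frac1nw_\alpha(DHD)=\cD_{\rom}(\alpha)+O(n^{-1/2+o(1)}).
\]
In particular, $DHD$ has the strong cactus property.
\end{theorem}

For circulant matrices we need no independence, and the spectrum can be arbitrary. Given $\mu$, let $G:[0,1)\to\R$ be a bounded nondecreasing function that pushes Lebesgue measure to $\mu$. Let $\psi$ be a nontrivial additive character of $k$. Define the real symmetric matrix
\begin{equation}\label{eq:circ}
H_\mu[x,y]=\frac1q\sum_{\xi\in k}\phi_\mu(\xi)\psi(\xi(y-x)),\qquad \phi_\mu(0)=0,\quad\phi_\mu(g^t)=G\Big(\frac{2t}{q-1}\bmod1\Big).
\end{equation}

\begin{theorem}[All spectra]\label{thm:circ}
Let $a_1,\dots,a_M\in k$ be any distinct elements, with $M\to\infty$ and $M=q^{o(1)}$, and let $d[x]=s(P(x))$. Then for every diagram $\alpha$,
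\[
\frac1qw_\alpha(DH_\mu D)=\cD_\mu(\alpha)+O(q^{-1/2+o(1)}).
\]
For $q\equiv1\pmod4$, the same holds for the Paley matrix $q^{-1/2}\chi(x-y)$, with limit $\cD_{\rom}$.
\end{theorem}

For a single diagram, both theorems need only that $M$ and $L$ exceed a constant depending on $\alpha$. Proposition~\ref{prop:sharp} shows that the range of $M$ in Theorem~\ref{thm:circ} is sharp at both ends, and that independence cannot be dropped from Theorem~\ref{thm:main}.

\subsubsection{Dynamics: Deterministic state evolution}

\begin{corollary}\label{cor:dyn}
Let $A$ be a signed matrix from Theorem~\ref{thm:main} or~\ref{thm:circ}. Let $x_0=\one$, and let the $f_t$ be all polynomial or all Lipschitz. For fixed $t$, the empirical law of $(x_0[i],\dots,x_t[i])$ converges weakly. Its limit equals that of the expected empirical law for the corresponding orthogonally invariant ensemble.
\end{corollary}

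We can also keep the punctured Walsh--Hadamard matrix and remove only the random start. Let $\Phi$ be the standard normal distribution function, and set $\zeta(0)=0$ and $\zeta(g^t)=\Phi^{-1}\big(\frac{t+1/2}{q-1}\big)$ for $0\le t\le q-2$.

\begin{theorem}[An explicit Gaussian start]\label{thm:start}
Let $H$ be the Walsh--Hadamard matrix and $A=\Pi H\Pi$. Let $x_0[x]=\zeta(P(x))$, with $P$ as in Theorem~\ref{thm:main}. For every diagram $(V,E)$ and integers $n_v\ge0$, the quantity
\begin{equation}\label{eq:joint}
\frac1n\sum_{x:V\to k}\ \prod_{\{u,v\}\in E}A[x_u,x_v]\prod_{v\in V}x_0[x_v]^{n_v}
\end{equation}
converges. Its limit equals that of its expectation when $A$ is drawn from the \rrom{} and $x_0$ is an independent standard Gaussian vector.
\end{theorem}

The case $n_v=0$ is Theorem~\ref{thm:source} for this matrix. Empirical moments of a polynomial GFOM are linear combinations of sums \eqref{eq:joint}, so they too have the limits of the random model.

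\paragraph{Proof idea.}
A random polynomial of large degree takes independent values at any few points. This gives a variance bound over every finite extension of $k$. For a tree, the graph polynomial is built from Fourier transforms and entrywise products. We show that, as a function of the roots of the polynomial, it comes from sheaves that degenerate only along short linear relations between the roots. The variance bound forces the fluctuating part to have small weight, and weights control \emph{every} point away from those relations. Diagrams with cycles reduce to trees by means of auxiliary random polynomials.

\subsection{Related work}

\paragraph{Random signs.}
Besides \cite{GJKP}, the closest results are those of Dudeja, Lu, and Sen \cite{DLS} and Wang, Zhong, and Fan \cite{WZF}. They prove AMP universality after conjugation by random signs or random signed permutations. Lemma~\ref{lem:signs} is a version of their moment calculations, and its proof follows the degree count sketched in \cite[\S5]{GJKP}. Standard small sample spaces, such as those of \cite{AGHP}, reduce the number of random bits, but they do not identify a particular signing that works.

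\paragraph{Explicit pseudorandom matrices.}
Forey, Fres\'an, Kowalski, and Wigderson \cite{FFKW} give explicit graphs with semicircular spectra. Kunisky \cite{Kun} studies traces of products of the Paley matrix and diagonal matrices of Legendre symbols. Both works concern cycle diagrams. Our signings need many roots, and we do not address the conjectures of \cite{Kun}. For star diagrams, the Paley case of Theorem~\ref{thm:circ} reflects the known symplectic monodromy of hyperelliptic pencils \cite[Chapter~10]{KS}.

\paragraph{Families of exponential sums.}
The idea of deducing pointwise bounds on a stratum from moment bounds over all extension fields is used by Xu \cite{Xu} and by Kowalski, Michel, and Sawin \cite{KMS}. Lemma~\ref{lem:weights} is a form of this principle. What we add is an explicit linear stratification for all tree diagrams, and the reduction of general diagrams to trees. The latter borrows the idea of Hutchinson's trace estimator \cite{Hut}.

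\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:random} treats random polynomials and random signs. Section~\ref{sec:det} proves a general transfer theorem and deduces Theorems~\ref{thm:main} and~\ref{thm:circ}. Section~\ref{sec:dyn} treats dynamics and the necessity of the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite field notation}

Let $k_e$ be the extension of $k$ of degree $e$, and put $Q=q^e$. Let $N:k_e\to k$ be the norm, and let $\psi_e=\psi\circ\Tr_{k_e/k}$.

All multiplicative characters $\rho$ of $k$, including the trivial one, satisfy $\rho(0)=0$. Any $\phi:k\to\C$ expands as $\phi(0)1_{\{0\}}+\sum_\rho\hat\phi(\rho)\rho$, and we put
\[
\|\phi\|_*=|\phi(0)|+\sum_\rho|\hat\phi(\rho)|.
\]
This norm is submultiplicative and dominates the supremum norm. If $|\phi|$ and the total variation of $t\mapsto\phi(g^t)$ are at most $B$, summation by parts gives $\|\phi\|_*=O(B\log q)$. For even $q$ and $\rho(g)=\exp(2\pi\mathrm ij/(q-1))$ with $0\le j\le q-2$, a geometric sum gives $|\hat s(\rho)|\le1/|q-1-2j|$. Hence
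\begin{equation}\label{eq:mellin}
\|s\|_*,\ \|\theta\|_*,\ \|\phi_\mu\|_*,\ \|\zeta\|_*=O(\log^2q).
\end{equation}

\subsection{Graph sums}

\begin{fact}[{\cite[Theorem 6]{MS}}]\label{fact:ms}
Place a complex $n\times n$ matrix $A_f$ on each edge $f$ of a connected multigraph without bridges. The resulting graph sum is at most $n\prod_f\|A_f\|$ in absolute value.
\end{fact}

This applies to connected \emph{Eulerian} multigraphs, that is, those with all degrees even.

\subsection{Sheaves and weights}

A \emph{variety} is smooth and geometrically connected over $k$. Sheaves are $\overline{\mathbb Q}_\ell$-sheaves with $\ell\ne p$, and we fix an isomorphism $\overline{\mathbb Q}_\ell\cong\C$. A sheaf $\cG$ on $Y$ has a trace function $t_\cG$ on every $Y(k_e)$.

The Artin--Schreier sheaf $\cL_{\psi(f)}$ has trace function $\psi_e(f)$. The Kummer sheaf $\cL_{\rho(f)}$ has trace function $\rho(Nf)$ and is tame. The constant $Q^{-1/2}$ is the trace function of a geometrically constant pure sheaf of rank one. We use the Grothendieck trace formula and the following three results.

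\begin{fact}[{Weights \cite[3.3.1, 3.4.1]{Del}}]\label{fact:weights}
Tensor products, pullbacks and the functors $R^i\pi_!$ preserve mixed sheaves. The irreducible constituents of a lisse mixed sheaf are pure. If $\cG$ is lisse and pure of weight $w$ on a variety $Y$, then $|t_\cG|\le Q^{w/2}\rk\cG$ and $\overline{t_\cG}=Q^wt_{\cG^\vee}$.

If $w=0$, the average of $t_\cG$ over $Y(k_e)$ is $\Tr(\mathrm{Fr}^e\mid W)+o(1)$ as $e\to\infty$. Here $W$ is the space of coinvariants of the geometric fundamental group, and the eigenvalues of $\mathrm{Fr}$ on $W$ have modulus one.
\end{fact}

\begin{fact}[{Constancy of conductors \cite[\S2.1]{Lau81}}]\label{fact:swan}
Let $S$ be a variety, and let $\pi:U\to S$ be the complement of $j$ disjoint sections in $\Aff^1\times S$. Let $\cF$ be lisse of rank $r$ on $U$. Suppose that each geometric fibre of $\cF$ is tame at the finite punctures, and that its Swan conductor $\mathrm{sw}$ at $\infty$ does not depend on the fibre. Then all $R^i\pi_!\cF$ are lisse.
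\end{fact}

These sheaves vanish for $i\notin\{1,2\}$, and the stalks of $R^2\pi_!\cF$ are spaces of coinvariants. With the Grothendieck--Ogg--Shafarevich formula, this gives
\begin{equation}\label{eq:gos}
\rk R^2\pi_!\cF\le r,\qquad \rk R^1\pi_!\cF-\rk R^2\pi_!\cF=r(j-1)+\mathrm{sw}.
\end{equation}

\begin{fact}[{Stationary phase \cite[\S\S2.3--2.4]{Lau87}}]\label{fact:phase}
Let $\Sigma,\Lambda$ be finite subsets of an algebraically closed extension of $k$. Let $\cF$ be lisse of rank $r$ on $\Aff^1\setminus\Sigma$ and tame at $\Sigma$. Suppose that wild inertia at $\infty$ acts on $\cF$ by a sum of characters $\cL_{\psi(\lambda x)}$ with $\lambda\in\Lambda$. Then the sheaf
\[
\xi\mapsto H^1_c(\Aff^1\setminus\Sigma,\ \cF\otimes\cL_{\psi(x\xi)})
\]
on $\Aff^1\setminus(-\Lambda)$ is tame at $-\Lambda$. Wild inertia at $\infty$ acts on it by $\bigoplus_{\sigma\in\Sigma}\cL_{\psi(\sigma\xi)}^{\oplus r}$.
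\end{fact}

This is Laumon's description of the Fourier transform, applied to the extension of $\cF$ by zero. Indeed, by \cite[Theorem 2.4.3]{Lau87}, the local transforms of types $(0,\infty')$ and $(\infty,0')$ send tame representations to tame representations of the same rank. The transform of type $(\infty,0')$ vanishes on slopes at least $1$, and that of type $(\infty,\infty')$ vanishes on slopes at most $1$.

\section{Marked Diagrams and Random Models}\label{sec:random}

\subsection{Classes of marked diagrams}

Fix $K\ge2$. On $\C^{k_e}$, define the \emph{letters}
\[
\sF_\pm[x,y]=Q^{-1/2}\psi_e(\pm xy),\qquad \sD_\phi=\diag(\phi(Nx))\quad\text{for }\|\phi\|_*\le K.
\]
Scalars of modulus at most one are letters. An \emph{admissible matrix} $A$ is a formal sum of at most two products of at most seven letters, whose value $A_e$ on $\C^{k_e}$ is symmetric for every $e$. Thus $\|A_e\|\le2K^7$. We call $A$ \emph{circulant} if $A=\sF_-\sD_\phi\sF_+$ with $\phi$ even.

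Taking $\phi=1_{k^\times}$ gives $\Pi$. So for even $q$ and $\psi=(-1)^{\Tr}$, the punctured Walsh--Hadamard matrix $\Pi\sF_+\Pi$ is admissible.

\begin{definition}[Marked diagram]
A \emph{marked diagram} $\beta$ consists of a diagram $(V,E)$, an admissible matrix $A$, and finitely many \emph{marks}. A mark $j$ has a vertex $v_j$, a color $c_j$, and a \emph{profile} $\phi_j:k\to\C$ with $\|\phi_j\|_*\le K$. Each color $c$ that occurs has an exponent $\gamma_c\in\{1,2\}$. Given monic polynomials $P_c\in k_e[t]$, put
\[
T_e(\beta)=\frac1Q\sum_{x:V\to k_e}\ \prod_{\{u,v\}\in E}A_e[x_u,x_v]\prod_j\phi_j\Big(NP_{c_j}\big(x_{v_j}^{\gamma_{c_j}}\big)\Big).
\]
\end{definition}

The \emph{size} of $\beta$ is its total number of vertices, edges and marks. The letter $C$ denotes constants depending only on the size, which may change from line to line.

\begin{definition}[Stability]
A marked diagram is \emph{stable} if one of the following holds.
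\begin{enumerate}
\item[(E)] At each vertex, the number of marks has the parity of the degree. Moreover, for each color, list the profiles of its marks together with their conjugates; then the product of any sublist of odd length sums to zero over $k^\times$.
\item[(P)] $A$ is the punctured Walsh--Hadamard matrix, and all $\gamma_c=1$.
\end{enumerate}
\end{definition}

\subsection{Random polynomials}

Let the $P_c$ be independent uniformly random monic polynomials over $k_e$. Assume that $\deg P_c$ is at least twice the number of marks of color $c$. The values of $P_c$ at any $\deg P_c$ distinct points are independent and uniform. The moment--cumulant formula therefore gives
\begin{equation}\label{eq:cum}
m_e(\beta):=\E\,T_e(\beta)=\frac1Q\sum_\pi\kappa_\pi W_\pi .
\end{equation}
Here $\pi$ ranges over partitions of the marks into monochromatic blocks, and $\kappa_\pi=\prod_{B\in\pi}\kappa_B$. The number $\kappa_B$ is the joint cumulant of $(\phi_j(N\xi))_{j\in B}$ for $\xi$ uniform in $k_e$. Finally, $W_\pi$ is the graph sum of $A_e$ restricted to labelings for which $x_{v_j}^{\gamma_{c_j}}$ is constant on each block. In particular, $m_e(\beta)$ does not depend on the degrees of the $P_c$.

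\begin{lemma}\label{lem:var}
If $\beta$ is stable, then $|m_e(\beta)|\le K^C$ and $\E|T_e(\beta)-m_e(\beta)|^2\le K^C/Q$ for all $e$.

Suppose further that (E) holds and all profiles equal $s$. Then replacing the values $s(P_c(t))$, $t\in k$, by independent uniform signs changes $m_1(\beta)$ by at most $K^C/q$.
\end{lemma}

\begin{proof}
Apply the cumulant expansion to the disjoint union of $\beta$ and its complex conjugate. The variance is $Q^{-2}\sum\kappa_\pi W_\pi$, summed over partitions with a block meeting both copies. For the first assertion it suffices to show $|\kappa_\pi W_\pi|\le K^CQ$, for these partitions and for those in \eqref{eq:cum}. Always $|\kappa_B|\le K^C$.

In case (P), $W_\pi$ is the value of a connected diagram on the punctured Walsh--Hadamard matrix of order $Q$. It is at most $CQ$ in absolute value by Theorem~\ref{thm:source}.

In case (E), let $\odd(\pi)$ be the number of blocks of odd size. The norm maps the uniform law on $k_e^\times$ to that on $k^\times$. So joint moments of odd order, and hence cumulants of odd order, are at most $K^C/Q$. This gives $|\kappa_\pi|\le K^CQ^{-\odd(\pi)}$.

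To bound $W_\pi$, impose the constraint of each block by a path of doubled edges through its marks. These edges carry the matrix $1[x^\gamma=y^\gamma]$, whose norm is at most $2$. Next pair up the marks within each block by further such edges, leaving one mark over in each odd block. The total number of marks is even, so we can pair the leftover marks by edges carrying the all-ones matrix, of norm $Q$. These pairings do not change the sum. The resulting graph is connected, and it is Eulerian by (E). Fact~\ref{fact:ms} gives $|W_\pi|\le K^CQ^{1+\odd(\pi)/2}$, so
\[
|\kappa_\pi W_\pi|\le K^CQ^{1-\odd(\pi)/2}.
\]

For the last assertion, note that $\odd(\pi)$ is even. Partitions with an odd block thus contribute at most $K^C/q$ to $m_1(\beta)$, and they contribute nothing for uniform signs. For the other partitions $|W_\pi|\le K^Cq$. Each moment of $s(\xi)$ is within $1/q$ of the corresponding moment of a uniform sign, so $\kappa_\pi$ changes by at most $C/q$.
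\end{proof}

\subsection{Randomly signed matrices}

\begin{lemma}\label{lem:signs}
For each diagram $\alpha$ there is a polynomial $\Psi_\alpha$ with the following property. Let $H$ be real symmetric with $\|H\|=O(1)$, and put $\mu_r=\frac1n\Tr H^r$. Suppose that for each fixed $r$,
\begin{equation}\label{eq:flat}
\max_{i,j}\big|(H^r-\mu_rI)[i,j]\big|\le n^{-1/2+o(1)}.
\end{equation}
If $S$ is a diagonal matrix of independent uniform signs, then
\[
\tfrac1n\E\,w_\alpha(SHS)=\Psi_\alpha(\mu_1,\mu_2,\dots)+O(n^{-1+o(1)}).
\]
Moreover, $\cD_\mu(\alpha)$ is the value of $\Psi_\alpha$ at the moments of $\mu$.
\end{lemma}

\begin{proof}
By the cumulant expansion, $\E\,w_\alpha(SHS)$ is a fixed linear combination of connected Eulerian diagrams evaluated at $H$. We prove an expansion of the stated form for each of these, allowing any power of $H$ on each edge. We induct on the number of edges.

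The empty diagram has normalized value $1$, and a single loop has value $\mu_r$. Otherwise, a vertex of degree two can be summed out, which merges two edges. If there is no such vertex, then all degrees are at least four and $|E|\ge2|V|$. Replace each $H^r$ by $H^r-\mu_rI$. By \eqref{eq:flat}, the new sum is at most $n^{|V|-|E|/2+o(1)}\le n^{o(1)}$. Expanding the product expresses it as the original sum plus moments times diagrams with some edges contracted. Those diagrams are connected and Eulerian with fewer edges, so the induction applies.

Now let $H=O\Delta O^\top$ and condition on $\Delta$. Then $SHS$ has the law of $H$. Each entry of $H^r$ is an $O(1)$-Lipschitz function of $O$, and $\E H^r=\mu_rI$. Concentration on the orthogonal group \cite[\S4.4]{AGZ} gives \eqref{eq:flat}, with bound $n^{-1/2}\log n$, outside an event of probability $n^{-\omega(1)}$. That event is negligible because $w_\alpha(SHS)=O(n^{|V|})$. This identifies $\cD_\mu$.
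\end{proof}

\section{Universality for Explicit Signs}\label{sec:det}

From now on the polynomials are given by their roots:
\begin{equation}\label{eq:roots}
P_c(t)=\prod_j\big(t-y_{c,j}^{\gamma_c}\big).
\end{equation}
We write $T_e(\beta;y)$ for the resulting value. By the \emph{circulant case} we mean that $A$ is circulant and all $\gamma_c=1$.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\beta$ be a stable marked diagram. There is a constant $C$, depending only on its size, such that the following holds. Give each color $M\ge C$ roots $a_{c,j}\in k$. Assume that the $a_{c,j}$ are $C$-independent, or, in the circulant case, that they are distinct. Then
\[
|T_1(\beta;a)-m_1(\beta)|\le(KM)^Cq^{-1/2}.
\]
\end{theorem}

We first deduce the main results from this theorem, and then prove it.

\subsection{Calculation for the transform matrices}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:circ} from Theorem~\ref{thm:transfer}]
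We may assume that $\alpha=(V,E)$ has an edge. Put $\deg v$ marks with profile $s$ at each vertex $v$, so that (E) holds. By \eqref{eq:mellin}, we can take $K=O(\log^2q)$. Theorem~\ref{thm:transfer} and Lemma~\ref{lem:var} then show that $T_1$ is within $q^{-1/2+o(1)}$ of its mean under independent uniform signs. We check in each case that this yields
\begin{equation}\label{eq:derand}
\tfrac1nw_\alpha(DHD)=\tfrac1n\E\,w_\alpha(SHS)+O(n^{-1/2+o(1)}).
\end{equation}
Write $\mathbf e(t)=\exp(2\pi\mathrm it)$.

\emph{Walsh--Hadamard and circulant matrices.} Use one color, with exponent $1$, and take $A=\sF_+$ or $A=\sF_-\sD_{\phi_\mu}\sF_+$. The function $\phi_\mu$ is even, since $-1=g^{(q-1)/2}$ for odd $q$. The Paley matrix is $\sF_-\sD_{\pm\chi}\sF_+$, because the quadratic Gauss sum is $\pm\sqrt q$. In these cases $T_1=\frac1nw_\alpha(DHD)$.

\emph{Cosine transform.} Write $u_i=(-1)^{i-1}(2i-1)=1+4l_i$, so that $l_i\equiv\lfloor i/2\rfloor\pmod2$. The $u_i$ are $p$ consecutive terms of a progression with difference $4$, so they represent $\F_p$. Put $\omega=\mathbf e(p/8)$ and $\psi(t)=\mathbf e\big(\frac{1-p^2}{8}\cdot\frac tp\big)$. Then
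\[
\mathbf e\big(u_iu_j/(8p)\big)=(-1)^{l_i+l_j}\,\omega\,\psi(u_iu_j).
\]
Taking real parts gives $(-1)^{l_i+l_j}H[i,j]=A_1[u_i,u_j]$ for $A=(\omega\sF_++\bar\omega\sF_-)/\sqrt2$. With one color of exponent $1$, we again have $T_1=\frac1nw_\alpha(DHD)$.

\emph{Sine transform.} Take $\psi(t)=\mathbf e\big(\frac{p+1}2\cdot\frac tp\big)$ and $A=\frac1{2\mathrm i}\sD_\theta(\sF_+-\sF_-)\sD_\theta$. The kernel $A_1[x,y]$ is even in each variable and vanishes when $xy=0$. Since $\mathbf e(ij/(2p))=(-1)^{ij}\psi(ij)$, we have
\[
\theta(i)\theta(j)H[i,j]=\sqrt2\,(-1)^{ij}A_1[i,j].
\]
The map $i\mapsto(i\bmod2,\{\pm i\})$ is a bijection from $[p-1]$ to $\{0,1\}\times(k^\times/\pm1)$. Hence, for even functions $d_0,d_1$ on $k$ and $d[i]=\theta(i)d_{i\bmod2}(i)$,
\[
w_\alpha(DHD)=2^{|E|/2-|V|}\sum_{c:V\to\{0,1\}}\ \sum_{x:V\to k}\ \prod_{\{u,v\}\in E}(-1)^{c(u)c(v)}A_1[x_u,x_v]\prod_{v}d_{c(v)}(x_v)^{\deg v}.
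\]
When $d_c=s\circ R_c$, each inner sum is $\pm pT_1$ for a marked diagram with at most two colors, of exponent $2$. When the $d_c(x)$ are independent uniform signs indexed by $(c,x^2)$, the $d[i]$ are independent uniform signs. This gives \eqref{eq:derand}.

\emph{Sine model.} Use the same $A$ with $\psi(t)=\mathbf e(t/p)$, so that $\theta(i)\theta(j)H[i,j]=2A_1[i,j]$. The indices represent $k^\times/\pm1$. With one color of exponent $2$, we get $w_\alpha(DHD)=2^{|E|-|V|}pT_1$, and \eqref{eq:derand} follows in the same way.

It remains to apply Lemma~\ref{lem:signs}. The matrices in the table have $H^2=I$ and entries $O(n^{-1/2})$. So \eqref{eq:flat} holds, with $\mu_r=1$ for even $r$ and $\mu_r=O(n^{-1/2})$ for odd $r$. For $H=\sF_-\sD_\phi\sF_+$, the diagonal of $H^r$ is constant. Gauss sums bound its other entries by $\|\phi\|_*^rq^{-1/2}$, so \eqref{eq:flat} holds again. Finally, $\mu_r$ is within $O(1/q)$ of its limit. This is clear for the Paley matrix, and holds for $H_\mu$ because $G^r$ has bounded variation.
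\end{proof}

\subsection{Reduction to trees}

For trees we prove a bound at every choice of roots. Let $\tau$ be a marked tree with $h$ marks, and let $y$ be the vector of all its roots. Let $\cR_t$ be the set of reductions modulo $p$ of integer linear forms in $y$ whose coefficients have $\ell^1$-norm at most $t$. Put $\cR=\cR_{2h}$. In the circulant case, let $\cR$ instead be the set of differences of two coordinates of $y$. Let $\delta(y)$ be the rank of the set of forms in $\cR$ that vanish at $y$.

\begin{proposition}\label{prop:tree}
Let $\tau$ be a stable marked tree. Suppose that each color has at most $M$ roots, and at least twice as many roots as marks. Then for every vector $y$ of roots in $k$,
\[
|T_1(\tau;y)-m_1(\tau)|\le(KM)^Cq^{(\delta(y)-1)/2}.
\]
\end{proposition}

Both this proposition and Theorem~\ref{thm:transfer} are trivial for $q\le C$, so we may assume that $q$ is large.

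\begin{proof}[Proof of Theorem~\ref{thm:transfer} from Proposition~\ref{prop:tree}]
Fix a spanning tree of $\beta$, and let $\nu$ be the number of edges outside it. Fix a nontrivial multiplicative character $\rho$. Replace each of these edges $\{u,v\}$ by an edge $\{u,v'\}$ to a new leaf. For each one, introduce a new color of exponent $1$, with a mark of profile $\rho$ at $v$ and a mark of profile $\bar\rho$ at $v'$.

The resulting tree $\tau$ is stable. Indeed, the parity condition is preserved at $v$ and holds at $v'$, and every odd sublist of $\rho,\bar\rho,\bar\rho,\rho$ has product $\rho^{\pm1}$.

Give each new color $M_0=|E|+4$ roots, and let $b$ be the vector of all new roots. Its length is at most $C$. For a uniformly random monic polynomial $R$ of degree $M_0$, we have $\E\,\rho(R(x))\bar\rho(R(x'))=(1-1/q)1[x=x']$. Hence
\[
m_1(\tau)=(1-1/q)^\nu m_1(\beta).
\]
If instead $R$ has independent uniform roots, the same expectation is $(1-1/q)^{M_0}$ for $x=x'$ and $(-1/q)^{M_0}$ otherwise. Since $\tau$ has $|E|+1$ vertices, averaging over uniform $b$ gives
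\[
\big|\E_b\,T_1(\tau;a,b)-(1-1/q)^{\nu M_0}T_1(\beta;a)\big|\le K^Cq^{-4}.
\]
We also have $|m_1(\beta)|\le K^C$. By Proposition~\ref{prop:tree}, it therefore suffices to show
\begin{equation}\label{eq:codim}
\E_b\,q^{\delta(a,b)/2}\le M^C.
\end{equation}

We claim that linearly independent forms of $\cR$ that vanish at $(a,b)$ have linearly independent $b$-parts. In the circulant case, such forms are the edges of a forest on the coordinates. Since the coordinates of $a$ are distinct, each component contains at most one of them, and the claim follows.

In the general case, suppose the claim fails, and take a minimal subset with dependent $b$-parts. It has at most $C$ members. By Cramer's rule, there is a dependence whose coefficients are integer minors of size at most $C$, not all divisible by $p$. The corresponding combination of the forms involves only $a$ and has $\ell^1$-norm at most $C$. It is nonzero modulo $p$ and vanishes at $a$. This contradicts the independence of $a$.

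By the claim, $\delta(a,b)\le C$. A union bound over sets of $j$ forms gives $\Pr_b(\delta(a,b)=j)\le|\cR|^jq^{-j}$. Since $|\cR|\le M^C$, this proves \eqref{eq:codim}.
\end{proof}

\subsection{Main structural lemma: Fourier transforms in families}

A \emph{function} on a variety $Y$ will mean a sequence of functions $Y(k_e)\to\C$, $e\ge1$. We call it \emph{lisse of cost $\Gamma$} if it equals $\sum_iz_it_{\cG_i}$, where the $\cG_i$ are lisse mixed sheaves, $z_i\in\C$, and $\sum_i|z_i|\rk\cG_i\le\Gamma$.

A finite set $\Sigma$ of regular maps $Y\to\Aff^1$ is \emph{separated} if their graphs are disjoint. Let $U_\Sigma\subseteq\Aff^1\times Y$ be the complement of these graphs.

\begin{definition}[Type]
Let $\Sigma$ and $\Lambda$ each be separated. A function $f$ on $\Aff^1\times Y$ has \emph{type $(\Sigma,\Lambda)$ and cost $\Gamma$} if the following hold.
\begin{enumerate}
\item For each $\sigma\in\Sigma$, the function $f(\sigma(y),y)$ is lisse of cost $\Gamma$ on $Y$.
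\item On $U_\Sigma$, the function $f$ is lisse of cost $\Gamma$, using only sheaves $\cF$ of the following kind. For each geometric point $y$ of $Y$, the fibre $\cF_y$ is tame at the finite punctures. Wild inertia at $\infty$ acts on it by $\bigoplus_{\lambda\in\Lambda}\cL_{\psi(\lambda(y)x)}^{\oplus r_\lambda}$, with multiplicities $r_\lambda$ independent of $y$.
\end{enumerate}
\end{definition}

Enlarging $\Sigma$ or $\Lambda$ to a bigger separated set preserves the cost, since a lisse sheaf restricts to a lisse sheaf on each new graph. Costs add under sums.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[(a)] Let $f_i$ have type $(\Sigma_i,\Lambda_i)$ and cost $\Gamma_i$, for $i=1,2$. If $\Sigma_1\cup\Sigma_2$ and $\Lambda_1+\Lambda_2$ are separated, then $f_1f_2$ has type $(\Sigma_1\cup\Sigma_2,\Lambda_1+\Lambda_2)$ and cost $\Gamma_1\Gamma_2$.
\item[(b)] Let $f$ have type $(\Sigma,\Lambda)$ and cost $\Gamma$. Then its transform $\sF_\pm f$ in the first variable has type $(\mp\Lambda,\pm\Sigma)$ and cost $(2|\Sigma|+2)\Gamma$.
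\end{enumerate}
\end{lemma}

\begin{proof}
For (a), enlarge both first sets to $\Sigma_1\cup\Sigma_2$ and take tensor products. Tameness is preserved. The multiplicities at $\infty$ are convolved, so they remain independent of $y$.

For (b), it suffices to treat $\sF_+$. Write $f=\sum_iz_it_{\cF_i}$ on $U_\Sigma$. Then
\[
Q^{1/2}(\sF_+f)(\xi,y)=\sum_{\sigma\in\Sigma}f(\sigma(y),y)\,\psi_e(\sigma(y)\xi)+\sum_iz_i\sum_{x\notin\Sigma(y)}t_{\cF_i}(x,y)\,\psi_e(x\xi).
\]
The first sum has type $(\varnothing,\Sigma)$ and cost $|\Sigma|\Gamma$. In the second, fix $\cF=\cF_i$, of rank $r$. The inner sum is $t_{R^2}-t_{R^1}$, where $R^j=R^j\pi_!(\cF\otimes\cL_{\psi(x\xi)})$ and $\pi$ forgets $x$. These sheaves are mixed. The fibres of $\cF\otimes\cL_{\psi(x\xi)}$ are tame at the finite punctures, and their Swan conductor at $\infty$ is
\[
\sum_{\lambda:\ \lambda(y)+\xi\ne0}r_\lambda .
\]

Over $U_{-\Lambda}$ this conductor equals $r$, and wild inertia has no coinvariants. By Fact~\ref{fact:swan} and \eqref{eq:gos}, $R^2=0$ and $R^1$ is lisse of rank $r|\Sigma|$ there. By base change and Fact~\ref{fact:phase}, each fibre of $R^1$ is tame at $-\Lambda(y)$. Each $\cL_{\psi(\sigma(y)\xi)}$ occurs in it at $\infty$ with the constant multiplicity $r$. This gives condition 2.

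Over a graph $\xi=-\lambda(y)$, the conductor is the constant $r-r_\lambda$, because $\Lambda$ is separated. So $R^1$ and $R^2$ restrict to lisse sheaves on the graph. By \eqref{eq:gos}, their total rank is at most $r(|\Sigma|+2)$. This gives condition 1. Adding the costs and twisting by $Q^{-1/2}$ finishes the proof.
\end{proof}

\subsection{From mean squares to pointwise bounds}

\begin{lemma}\label{lem:weights}
Let $F$ be lisse of cost $\Gamma$ on a variety $Y$. Suppose that the average of $|F|^2$ over $Y(k_e)$ is $O(Q^w)$ as $e\to\infty$, with any implied constant. Then $|F(y)|\le\Gamma q^{w/2}$ for all $y\in Y(k)$.
\end{lemma}

\begin{proof}
Pass to irreducible constituents, merge isomorphic ones, and discard zero coefficients. This writes $F=\sum_iz_it_{\cG_i}$ with $z_i\neq0$ and pairwise nonisomorphic irreducible pure $\cG_i$, without increasing the cost. We may assume that the sum is nonempty. Let $w_0$ be the largest weight, and let $I$ index the sheaves of that weight. It suffices to show $w_0\le w$.

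Let $W_{ij}$ be the space of geometric coinvariants of $\cG_i\otimes\cG_j^\vee$. By Fact~\ref{fact:weights},
\[
\frac{Q^{-w_0}}{|Y(k_e)|}\sum_{y\in Y(k_e)}|F(y)|^2=\sum_{i,j\in I}z_i\bar z_j\Tr(\mathrm{Fr}^e\mid W_{ij})+o(1).
\]
The Ces\`aro limit in $e$ of $\Tr(\mathrm{Fr}^e\mid W_{ij})$ is the multiplicity of the eigenvalue $1$. In characteristic zero, a tensor product of irreducible representations is semisimple. So $\mathrm{Fr}$ acts semisimply on $W_{ij}$, and this multiplicity is $\dim\operatorname{Hom}(\cG_j,\cG_i)=1[i=j]$. The left side thus has Ces\`aro limit $\sum_{i\in I}|z_i|^2>0$. It cannot tend to zero, so $w_0\le w$.
\end{proof}

\subsection{Putting everything together: Proof of Proposition~\ref{prop:tree}}

Fix the vector of roots $y^\circ$, and put $\delta=\delta(y^\circ)$. Let $Y$ be the set of points at which exactly the same forms of $\cR$ vanish as at $y^\circ$. It is a nonempty open subset of a linear subspace of codimension $\delta$, and hence a variety. On $Y$, each form in $\cR$ vanishes identically or nowhere. We identify forms that agree on $Y$.

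\paragraph{Step 1: $T(\tau;\cdot)$ is lisse of cost $(KM)^C$ on $Y$.}
Consider the factor $\phi(NP_c(x^{\gamma_c}))$ of a mark. Let $\Sigma$ consist of the $y_{c,j}$, together with their negatives if $\gamma_c=2$. On $U_\Sigma$ the factor is a combination of Kummer trace functions, and on each graph it is the constant $\phi(0)$. So it has type $(\Sigma,\{0\})$ and cost $K$. Likewise, the multiplier of a letter $\sD_\phi$ has type $(\{0\},\{0\})$ and cost $K$.

Choose a vertex of $\tau$, and sum out the others from the leaves inward. This produces a function $f$ on $\Aff^1\times Y$ with
\[
T_e(\tau;y)=\frac1Q\sum_xf(x,y)=Q^{-1/2}(\sF_+f)(0,y).
\]
It takes at most $C$ sums, products and Fourier transforms, applied to the factors above.

In the general case, $\cR_h$ is separated on $Y$, because its differences lie in $\cR$. By Lemma~\ref{lem:type} and induction, an intermediate function that uses $t\le h$ marks has type $(\cR_t,\cR_t)$.

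In the circulant case, the set $\Sigma_0$ of coordinates is separated on $Y$. Products preserve the type $(\Sigma_0,\{0\})$. The letter $\sF_+$ changes it to $(\{0\},\Sigma_0)$, the letter $\sD_\phi$ preserves that type, and $\sF_-$ changes it back.

In both cases $0$ belongs to the first set in the type of $\sF_+f$, and all sets have at most $M^C$ elements. The claim follows from condition 1.

\paragraph{Step 2: A reference point.}
Consider the same tree with the fewest roots allowed, namely twice the number of marks of each color. Write $y'$ for these roots, of which there are at most $C$. Let $Y'$ be the variety on which $\delta(y')=0$. Step 1 applies to $Y'$ too, and $m_e(\tau)$ is the same for both choices of degrees.

The set $Y'$ is the complement of at most $C$ hyperplanes, so $Y'(k)$ has density at least $1/2$. The map \eqref{eq:roots} from $y'$ to tuples of monic polynomials is at most $C$-to-one. By Lemma~\ref{lem:var}, some $y^*\in Y'(k)$ satisfies
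\begin{equation}\label{eq:ref}
|T_1(\tau;y^*)-m_1(\tau)|\le K^Cq^{-1/2}.
\end{equation}

\paragraph{Step 3: Comparison.}
By Step 1, the function $F(y,y')=T(\tau;y)-T(\tau;y')$ is lisse of cost $(KM)^C$ on $Y\times Y'$. Let $e\to\infty$ with $q$ and $M$ fixed. The map \eqref{eq:roots} has fibres of bounded size, and $Y(k_e)$ has density $(1+o(1))Q^{-\delta}$ among all vectors of roots. By Lemma~\ref{lem:var}, the average of $|T_e(\tau;\cdot)-m_e(\tau)|^2$ is therefore $O(Q^{\delta-1})$ over $Y(k_e)$, and $O(Q^{-1})$ over $Y'(k_e)$.

So the average of $|F|^2$ is $O(Q^{\delta-1})$. The implied constant depends on $q$ and $M$, which Lemma~\ref{lem:weights} allows. That lemma gives
\[
|T_1(\tau;y^\circ)-T_1(\tau;y^*)|\le(KM)^Cq^{(\delta-1)/2}.
\]
Together with \eqref{eq:ref}, this proves Proposition~\ref{prop:tree}, and hence Theorem~\ref{thm:transfer}. \qed

\section{From Diagrams to Deterministic Dynamics}\label{sec:dyn}

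\subsection{The all-ones start}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Let $A$ be any sequence of matrices, random or not, with bounded norm and traffic distribution $\cD_\mu$. We show that the expected empirical law has a limit depending only on $\mu$. The polynomial approximation is in the spirit of \cite{WZF}.

Let $\mathcal V$ be the span of the vector graph polynomials, obtained by fixing the label of one vertex of a diagram. It contains $\one$ and is closed under entrywise products and multiplication by $A$. We use the following result of \cite[\S6.1]{GJKP}. For uniform $i\in[n]$, the family $(v[i])_{v\in\mathcal V}$ converges in law and in joint moments to a family $(v^\infty)$ whose law depends only on $\mu$. The limits $v^\infty$ form the algebra of polynomials in a countable Gaussian family. This settles the case of polynomial $f_t$.

Now let the $f_t$ be Lipschitz, and put $\|v\|_n^2=\frac1n\E\|v\|_2^2$. The $v^\infty$ are dense in the $L^2$ space of the Gaussian family. Since $\|A\|$ is bounded, $v^\infty\mapsto(Av)^\infty$ is well defined and extends to a bounded operator $A^\infty$ on this space. Define $X_0=1$ and $X_{t+1}=A^\infty f_t(X_t,\dots,X_0)$.

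We claim that for all $t$ and $\varepsilon>0$, some $v_t\in\mathcal V$ satisfies
\[
\|v_t^\infty-X_t\|_{L^2}\le\varepsilon,\qquad\limsup_n\|v_t-x_t\|_n\le\varepsilon.
\]
Take $v_0=\one$. Given $v_0,\dots,v_t$, choose $u\in\mathcal V$ with $\|u^\infty-f_t(v_t^\infty,\dots,v_0^\infty)\|_{L^2}\le\varepsilon$. By convergence in law and uniform integrability, $\|u-f_t(v_t,\dots,v_0)\|_n$ converges to this same norm. Then $v_{t+1}=Au$ satisfies both bounds with $O(\varepsilon)$ in place of $\varepsilon$, which proves the claim by induction. Letting $\varepsilon\to0$ shows that the limit is the law of $(X_0,\dots,X_t)$.
\end{proof}

\subsection{The explicit Gaussian start}

\begin{proof}[Proof of Theorem~\ref{thm:start}]
Put $n_v$ marks with profile $\zeta$ at each vertex $v$, all of one color with exponent $1$. Condition (P) holds, and \eqref{eq:joint} equals $T_1$. By Theorem~\ref{thm:transfer}, \eqref{eq:mellin} and \eqref{eq:cum},
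\[
T_1=\sum_\pi\kappa_\pi\cdot\tfrac1nw_{\alpha_\pi}(\Pi H\Pi)+o(1),
\]
where $\alpha_\pi$ is obtained by merging the vertices of each block of $\pi$. The moments of $\zeta(\xi)$ are Riemann sums that converge to the Gaussian moments. So each $\kappa_\pi$ converges to the corresponding product of Gaussian cumulants. By Theorem~\ref{thm:source}, each $\frac1nw_{\alpha_\pi}(\Pi H\Pi)$ converges to its \rrom{} value. The cumulant expansion for the \rrom{} with an independent Gaussian vector has the same limit.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] For the Paley matrix and fixed $M\ge2$, no choice of distinct roots gives the traffic distribution $\cD_{\rom}$.
\item[(b)] For every $\varepsilon>0$, there are Paley matrices and distinct roots with $M\to\infty$ and $M\le q^\varepsilon$ for which $DHD$ has no traffic distribution.
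\item[(c)] For the Walsh--Hadamard matrix, the traffic distribution is not $\cD_{\rom}$ if the set of roots is invariant under a nonzero translation.
\end{enumerate}
\end{proposition}

\begin{proof}
The normalized value of the star with $r$ leaves is the $r$th empirical moment of $DHd$. Its \rom{} limit is the $r$th standard Gaussian moment, by Lemma~\ref{lem:signs} applied to the Walsh--Hadamard matrix.

(a) Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_y\chi((x-y)P(y))|\le M\sqrt q$. Hence $\|Hd\|_\infty\le2M$, and the moments cannot all be Gaussian.

(b) Fix an even integer $u>1/\varepsilon$, and let $q=p^u$ with $p\to\infty$. Take the roots to be $\F_p^\times$, so that $yP(y)=y^p-y$. Let $\psi$ be the canonical additive character. The equation $y^p-y=z$ has $\sum_{t\in\F_p}\psi(tz)$ solutions in $k$, and $\chi$ is trivial on $\F_p^\times$. Therefore
\[
\Big|\sum_y\chi(y^p-y)\Big|=(p-1)\Big|\sum_z\chi(z)\psi(z)\Big|=(p-1)\sqrt q.
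\]
The roots of $P$ change $(Hd)[0]$ by at most $1$, so $|(Hd)[0]|\ge p-2$. The star with $2u$ leaves then has normalized value at least $(p-2)^{2u}/p^u\to\infty$.

(c) If $P(x+z)=P(x)$ for some $z\ne0$, then $(Hd)[y]=0$ whenever $\Tr(zy)=1$. Half of the entries vanish, so the moments cannot converge to those of a standard Gaussian.
\end{proof}

With a large fixed $M$, the signed Paley matrix agrees asymptotically with the \rom{} on any prescribed finite set of diagrams. By (a), no finite set of diagrams therefore determines $\cD_{\rom}$, even among signings of the Paley matrix.

\subsection{Further extensions}

Theorem~\ref{thm:source} covers every delocalized symmetric orthogonal matrix, while our results concern matrices defined over finite fields. A signing must depend on the matrix: for any $D$, the matrix $H=DWD$, with $W$ the Walsh--Hadamard matrix, is delocalized and orthogonal, yet $DHD=W$ has no traffic distribution.

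We leave two questions open. Do the sine and cosine transforms of composite modulus have closed-form signings with traffic distribution $\cD_{\rom}$? Can such a signing be computed in deterministic polynomial time for every matrix in Theorem~\ref{thm:source}?

\end{document}
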